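\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,esint}
\usepackage[letterpaper,margin=1.04in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W_k}
\newcommand{\Wl}{\mathcal W_{\rm loc}}
\newcommand{\PP}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Capacity}{Cap}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks[2]
\title[Hessian equations with measures reaching the boundary]{Hessian equations with a gradient source and measures reaching the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

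\begin{document}
\begin{abstract}
We study the Dirichlet problem for $F_k[-u]=|Du|^q\,dx+t\mu$, where $2\le k\le N$ and $q>k$, without assuming that $\mu$ has compact support. Every finite measure admits a solution in $W_0^{1,q}$ for small $t$ if and only if $q\le k(N+1)/(N-1)$. Above this exponent we give an explicit necessary and sufficient condition when $k>(N+1)/2$. When $k\le (N+1)/2$, we prove that the criterion known for compactly supported measures has no extension to the boundary, whatever capacity is used. The main tool is a sharp global gradient estimate. We also characterize the existence of entire solutions for all $2\le k<N$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq:problem}
 F_k[-u]=|Du|^q\,dx+t\mu\quad\text{in }\Omega,
\end{equation}
with the conditions
\begin{equation}\label{eq:bc}
 u\ge0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
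\end{equation}
Here $2\le k\le N$, $q>k$, $t>0$, and $\Omega\subset\R^N$ is a smooth bounded uniformly $(k-1)$-convex domain. The datum $\mu$ is a nonnegative Radon measure on $\Omega$ whose support may reach $\partial\Omega$.

For the Laplacian, capacity criteria for such equations go back to Hansson, Maz'ya and Verbitsky \cite{HMV}; see \cite{Phuc} for quasilinear operators. Phuc and Verbitsky \cite{PV} treated Hessian equations with the source $u^q$. Interior gradient estimates by Wolff potentials were found independently by Liu, Ma and Zang \cite{LMZ} and by He \cite{He}. For $k>N/2$, Gehring \cite{Ge} solved the Dirichlet problem without gradient term for all finite measures.

The closest work is that of Ma and Wang \cite{MW}. For $k<N$ and $\mu$ supported in a compact set $E\subset\Omega$, they proved that \eqref{eq:problem}--\eqref{eq:bc} is solvable for some $t>0$ exactly when
\begin{equation}\label{eq:bessel}
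 \mu(K)\le D\Capacity_{G_k,s}(K)\quad\text{for all compact }K\subset E,\qquad s=\frac q{q-k},
\end{equation}
for some $D<\infty$. If $D$ is small in terms of $E$, their solution for $t=1$ satisfies $\int_\Omega|Du|^q\le C\mu(\Omega)$. We determine when a theorem of this form holds without the support assumption.

We first fix notation. Let $\Gamma_k$ be the cone of symmetric matrices $A$ with $\sigma_1(A),\dots,\sigma_k(A)>0$. Let $\Phi_k(\Omega)$ be the class of proper $k$-convex functions, and let $F_k[w]$ be the Hessian measure of Trudinger and Wang \cite{TW1,TW2}, which equals $\sigma_k(D^2w)\,dx$ for smooth $w$. A solution of \eqref{eq:problem} is a function $u\in W^{1,q}_{\rm loc}(\Omega)$ with $-u\in\Phi_k(\Omega)$ for which the two measures agree. The boundary condition means that either $u\in W_0^{1,q}(\Omega)$ or $u(x)\to0$ as $x\to\partial\Omega$. The first sense is needed because, for $k\le N/2$, atoms accumulating at $\partial\Omega$ make $u$ unbounded there.

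We write $\Capacity_{I_k,s}$ and $\Capacity_{G_k,s}$ for the Riesz and Bessel capacities \cite{AH}, and set
\begin{gather*}
 \capa(K,\Omega)=\inf\Bigl\{\int_\Omega|D^k\varphi|^s:\varphi\in C_c^\infty(\Omega),\ 0\le\varphi\le1,\ \varphi=1\text{ near }K\Bigr\},\\
 \W^L[\nu](x)=\int_0^L\Bigl(\frac{\nu(B_r(x))}{r^{N-k}}\Bigr)^{1/k}\frac{dr}r,\qquad \W=\W^\infty .
\end{gather*}
Let $d(x)=\dist(x,\partial\Omega)$. Put $\Wl[\nu](x)=\W^{d(x)/8}[\nu](x)$ if $k<N$, and $\Wl=0$ if $k=N$. Throughout,
\[
 n=N-1,\qquad \kappa=\frac1{q-k},\qquad s=q\kappa=1+k\kappa,\qquad q_*=\frac{k(N+1)}{N-1}.
\]
Thus $q>q_*$ if and only if $2s<N+1$. Since $k\ge2$, we have $q_*<Nk/(N-k)$. Unless otherwise indicated, $c$, $C$ and $\eps_0$ are positive constants depending only on $N,k,q,\Omega$.

\begin{theorem}\label{thm:critical}
Let $2\le k\le N$.
\begin{enumerate}
\item Let $k<q\le q_*$. If $\mu(\Omega)\le\eps_0$, then \eqref{eq:problem}--\eqref{eq:bc} has a solution $u\in W_0^{1,q_*}(\Omega)$ for $t=1$, with $\|Du\|_{L^{q_*}}\le C\mu(\Omega)^{1/k}$.
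\item Let $q>q_*$. There is a nonnegative $f\in L^1(\Omega)\cap C^\infty(\Omega)$ such that, for $\mu=f\,dx$ and every $t>0$, there is no solution in $W_0^{1,q}(\Omega)$. If also $q>k+1$, there is no solution in either sense.
\item Let $q>q_*$ and $\theta=(N+1)/(2s)$. If $\mu=f\,dx$ with $f\in L^{\theta,\infty}(\Omega)$, there is a solution in $W_0^{1,q}(\Omega)$ for small $t$. If $q>k+1$, this fails for some $f\in\bigcap_{p<\theta}L^p(\Omega)$.
\end{enumerate}
\end{theorem}

For $q_*<q<Nk/(N-k)$, every finite measure satisfies \eqref{eq:bessel} for all compact $K\subset\Omega$. So that condition is no longer sufficient. The missing condition involves boxes of height $d(x)$ and width $\sqrt{d(x)}$. For $0<\delta\le1/2$ let
\[
 Q_\delta(x)=\bigl\{z\in\Omega:|z-x|<\delta\sqrt{d(x)},\ |d(z)-d(x)|<\delta d(x)\bigr\},\qquad Q(x)=Q_{1/2}(x).
\]

\begin{theorem}\label{thm:criterion}
Let $(N+1)/2<k\le N$ and $q>k+1$, and let $\mu$ be any nonnegative Radon measure on $\Omega$, possibly of infinite mass. The following are equivalent.
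\begin{enumerate}
\item Problem \eqref{eq:problem}--\eqref{eq:bc} has a solution for some $t>0$.
\item There is $D<\infty$ such that
\begin{equation}\label{eq:box}
 \mu(Q(x))\le D\,d(x)^{\frac{N+1}2-s}\quad\text{for all }x\in\Omega
\end{equation}
and, if $k<N$,
\begin{equation}\label{eq:relcap}
 \mu(K)\le D\capa(K,\Omega)\quad\text{for all compact }K\subset\Omega .
\end{equation}
\end{enumerate}
If $D\le\eps_0$, there is a solution for $t=1$ with
\[
 u\le CD^{1/k}d^{1-\kappa},\qquad |Du|\le C\bigl(\Wl[\mu]+D^{1/k}d^{-\kappa}\bigr)\quad\text{a.e.}
\]
If moreover $\mu$ is finite, then $u\in W_0^{1,q}(\Omega)$ and $\int_\Omega|Du|^q\le C\mu(\Omega)$. Conversely, for every solution, $F_k[-u]$ satisfies the conditions in \textup{(2)} with $D=C$.
\end{theorem}

When $k>(N+1)/2$ we have $q_*>k+1$. In this range, which includes the Monge--Amp\`ere equation, the two theorems therefore settle the problem for all finite measures and all $q>k$.

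For an arbitrary function $\mathcal C$ from the compact subsets of $\Omega$ to $[0,\infty]$, set
\[
 D_{\mathcal C}(\mu)=\inf\{D>0:\mu(K)\le D\,\mathcal C(K)\text{ for all compact }K\subset\Omega\}.
\]
The conditions in Theorem~\ref{thm:criterion} have the form $D_{\mathcal C}(\mu)<\infty$: take for $\mathcal C(K)$ the infimum of the bounds they impose on $\mu(K)$. The next result shows that the restriction on $k$ cannot be removed.

\begin{theorem}\label{thm:none}
Let $2\le k\le(N+1)/2$ and $q>q_*$. Suppose that $D_{\mathcal C}(\mu)<\infty$ for every finite measure $\mu$ for which \eqref{eq:problem}--\eqref{eq:bc} has a solution in $W_0^{1,q}(\Omega)$ for some $t>0$.
\begin{enumerate}
\item If $q>k+1$, there is a finite measure with $D_{\mathcal C}(\mu)<\infty$ for which the problem has no solution for any $t>0$.
\item For every $q>q_*$, there are no constants $\eps,M>0$ such that each finite measure with $D_{\mathcal C}(\mu)\le\eps$ admits, for $t=1$, a solution $u\in W_0^{1,q}(\Omega)$ with $\int_\Omega|Du|^q\le M\mu(\Omega)$.
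\end{enumerate}
\end{theorem}

Thus, for $q>k+1$, solvability in $W_0^{1,q}(\Omega)$ for finite measures is described by a capacity inequality if and only if $q\le q_*$ or $k>(N+1)/2$.

\begin{remark}
In the range of Theorem~\ref{thm:none} we do not obtain a necessary and sufficient condition of some other kind. For $q_*<q\le k+1$, which requires $k<(N-1)/2$, we exclude only criteria that come with the energy bound in \textup{(2)}.
\end{remark}

In $\R^N$, \cite{MW} treats nonnegative solutions for $k<N/2$, with an additional tail condition when $\mu$ is infinite. Without the sign condition both restrictions disappear. This is a short consequence of the results of \cite{MW}.

\begin{theorem}\label{thm:entire}
Let $2\le k<N$ and $q>k$, and let $\mu\ne0$ be a nonnegative Radon measure on $\R^N$. Equation \eqref{eq:problem} has a solution in $\R^N$, of arbitrary sign, for some $t>0$ if and only if $q>Nk/(N-k)$ and $\mu(K)\le D\Capacity_{I_k,s}(K)$ for some $D<\infty$ and all compact $K$. If $D\le\eps_0(N,k,q)$, there is a solution for $t=1$ with $|Du|\le C\W[\mu]$ a.e.
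\end{theorem}

The main new estimate is Proposition~\ref{prop:global}, which bounds $\|Du\|_{L^{q_*}(\Omega)}$ by the total Hessian mass. The corresponding $L^1$ bound is \cite[Lemma~2.2]{He}. Both proofs start from Reilly's identity \cite{Re}. Our fixed point scheme and the interior part of the argument follow \cite{MW}. The shape of $Q(x)$ is familiar from boundary sections for the Monge--Amp\`ere equation; see \cite{SZ}. Barriers with infinite slope, as in Section~\ref{sec:necessary}, are standard for superquadratic equations \cite{CLP}. The construction in Section~\ref{sec:none} is suggested by homogenization in perforated domains \cite{CM}.

\section{The Boundary Estimates}\label{sec:necessary}

This section establishes the restrictions that the boundary condition places on a solution.

\begin{proposition}\label{prop:necessary}
Let $q>k+1$, and let $u$ solve \eqref{eq:problem}--\eqref{eq:bc}.
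\begin{enumerate}
\item For $0<\delta\le1/2$ there are $\tau_\delta,C_\delta>0$ such that, if $d(x)\le\tau_\delta$ and $F_k[-u]\ge A\,d(x)^{-s}\,dz$ on $Q_\delta(x)$, then $A\le C_\delta$.
\item If $2k>N+1$, then $u\le Cd^{1-\kappa}$ and $F_k[-u](Q(x))\le Cd(x)^{\frac{N+1}2-s}$ for all $x\in\Omega$.
\end{enumerate}
\end{proposition}

We recall some standard facts \cite{CNS,TW1,TW2}. The cone $\Gamma_k$ is open, convex and stable under addition of nonnegative matrices. On $\overline\Gamma_k$ the function $\sigma_k^{1/k}$ is concave, and $\sigma_k(A+B)\ge\sigma_k(A)+\sigma_k(B)$. If $A\in\Gamma_k$ and $|e|=1$, then $A|_{e^\perp}\in\Gamma_{k-1}$. For every symmetric $A$,
\begin{equation}\label{eq:rankone}
 \sigma_j(A+\beta e\otimes e)=\sigma_j(A)+\beta\,\sigma_{j-1}(A|_{e^\perp}).
\end{equation}

Let $J_\eps$ be a standard radial mollifier. If $-u\in\Phi_k$, then $u_\eps=J_\eps*u\le u$ and $-u_\eps\in\Phi_k$. The class $\Phi_k$ is closed under $L^1_{\rm loc}$ convergence, and the Hessian measures then converge weakly. If $u,v$ are continuous, $-u,-v\in\Phi_k(\Omega)$ and $\{v>u\}\Subset\Omega$, then
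\begin{equation}\label{eq:mass}
 F_k[-u](\{v>u\})\le F_k[-v](\{v>u\}).
\end{equation}

Next we describe the boxes. Given $x\in\Omega$, choose a nearest point $\xi\in\partial\Omega$, put $e=(x-\xi)/d(x)$, and let
\[
 \mathcal E_\delta(x)=\{x+y+\lambda e:\ y\perp e,\ |y|^2/d(x)+\lambda^2/d(x)^2<\delta^2\}.
\]
The signed distance is smooth near $\partial\Omega$. By Taylor's formula there is $C_0\ge 1$ such that
\[
 Q_{\delta/C_0}(x)\subset\mathcal E_\delta(x)\subset Q_{C_0\delta}(x)\quad\text{for }\delta\le\delta_0:=1/(2C_0).
\]
(Away from the boundary all these sets are comparable to balls of radius $\delta$.) In particular $|Q_\delta(x)|$ is comparable to $d(x)^{(N+1)/2}$. Any set of the form
\[
 \{z:|z-x|\le L\sqrt{d(x)},\ d(x)/L\le d(z)\le Ld(x)\}
\]
is covered by $C(L,\delta)$ boxes $Q_\delta(x_i)$ centered in it. We use this covering without further comment.

Let $\varphi_{x,\delta}$ be the quadratic polynomial that equals $1$ at $x$ and vanishes on $\partial\mathcal E_\delta(x)$. Then
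\begin{equation}\label{eq:quadratic}
 \sigma_k(-D^2\varphi_{x,\delta})\le C_\delta\, d(x)^{-k-1},\qquad \varphi_{x,\delta}\ge3/4\ \text{ on }\mathcal E_{\delta/2}(x).
\end{equation}

\begin{lemma}\label{lem:mollify}
If $-u\in\Phi_k$ and $F_k[-u]\ge f\,dx$ with $0\le f\in L^1_{\rm loc}$, then $\sigma_k(-D^2u_\eps)^{1/k}\ge J_\eps*f^{1/k}$.
\end{lemma}

\begin{proof}
Since $|A|\le\tr A$ on $\overline\Gamma_2$, the distribution $-D^2u$ is a measure with values in $\overline\Gamma_k$. So are its absolutely continuous part $A(x)\,dx$ and its singular part. By Lebesgue's differentiation theorem and Poincar\'e's inequality, for almost every $x_0$ there are affine functions $\ell_r$ such that
\[
 r^{-2}\bigl(\ell_r(y)-u(x_0+ry)\bigr)\longrightarrow\tfrac12A(x_0)y\cdot y\quad\text{in }L^1_{\rm loc}\text{ as }r\to0.
\]
The Hessian measures of these functions dominate $f(x_0+ry)\,dy$. Weak continuity gives $\sigma_k(A)\ge f$ a.e. Now discard the singular part and apply Jensen's inequality to $\sigma_k^{1/k}$.
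\end{proof}

\begin{lemma}\label{lem:lower}
Let $u\ge0$, $-u\in\Phi_k(\Omega)$, and $F_k[-u]\ge A\,dz$ on $Q_\delta(x)$. Then $u\ge c_\delta A^{1/k}d(x)^{1+1/k}$ on $Q_{\delta'}(x)$, where $\delta'=\delta/(4C_0^2)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mollify}, $\sigma_k(-D^2u_\eps)\ge A$ on $\mathcal E_{\delta/(2C_0)}(x)$ for small $\eps$. By \eqref{eq:quadratic} and the classical comparison principle, $u\ge u_\eps\ge c_\delta A^{1/k}d(x)^{1+1/k}\varphi_{x,\delta/(2C_0)}$ on this ellipsoid.
\end{proof}

\begin{lemma}\label{lem:harnack}
Let $2k>N+1$ and $\gamma=2-n/(k-1)>0$. If $u\ge0$ and $-u\in\Phi_k(\Omega)$, then $u\ge(1-C\delta^\gamma)u(x)$ on $Q_\delta(x)$ for all $x\in\Omega$ and all small $\delta$.
\end{lemma}

\begin{proof}
Suppose that $w\ge0$, $-w$ is $l$-convex in a ball $B_R(y)\subset\R^p$, and $2l>p$. Then $w$ is continuous, and comparison with the fundamental solution gives
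\[
 w(z)\ge\bigl(1-(|z-y|/R)^{2-p/l}\bigr)w(y);
\]
see \cite[Section~2]{TW2}. Write a point of $Q_\delta(x)$ as $x+\lambda e+y$, with $|\lambda|\le C_0\delta d(x)$ and $|y|\le C_0\delta\sqrt{d(x)}$. Apply the inequality first in $B_{d(x)}(x)$, to pass from $x$ to $x+\lambda e$; note that $2-N/k\ge\gamma$. Then apply it in the disc of radius $\delta_0\sqrt{d(x)}/2$ centered at $x+\lambda e$ and orthogonal to $e$. This disc lies in $\Omega$, and the restriction of $-u$ to it is $(k-1)$-convex, as one sees by mollification.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:necessary}]
Put $\alpha=1-\kappa\in(0,1)$. We claim that, for each $\delta$,
\begin{equation}\label{eq:KO}
 \inf_{Q_\delta(x)}u\le C_\delta\, d(x)^\alpha\quad\text{whenever $d(x)$ is sufficiently small.}
\end{equation}
Write $\tau=d(x)$, $r=\delta\sqrt\tau/2$ and $3\beta=\inf_{Q_\delta(x)}u$. We may assume $\beta>0$ and $\tau\le r/2$. Let $\xi$ be the boundary point nearest to $x$. For $0<a<\tau$ consider
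\[
 \phi(z)=\beta\Bigl[1+\Bigl(\frac{d(z)-a}\tau\Bigr)^\alpha-\frac{2|z-\xi|^2}{r^2}\Bigr]
 \quad\text{on }G=\{z\in\Omega\cap\overline B_r(\xi):a\le d(z)\le\tau\}.
\]
For small $\eps$ we have $u_\eps\ge\phi$ where $d=\tau$ and where $|z-\xi|=r$.

Suppose that $u_\eps-\phi$ has a negative minimum on $G$. It is not attained where $d=a$, because $\phi$ has infinite normal slope there. So it is attained at an interior point, where $Du_\eps=D\phi$ and $-D^2u_\eps\le-D^2\phi$. Lemma~\ref{lem:mollify} and Jensen's inequality give $\sigma_k(-D^2u_\eps)\ge|Du_\eps|^q$. At this point set $y=d-a$ and $p=\alpha\beta\tau^{-\alpha}y^{-\kappa}\ge\alpha\beta/\tau$. If $\tau$ is small, then
\[
 |D\phi|\ge p-4\beta/r\ge p/2,\qquad -D^2\phi\le(p/y)\,Dd\otimes Dd+C_\delta\,pI .
\]
Hence $p^q\le C_\delta p^k/y$ by \eqref{eq:rankone}. Since $p^{q-k}y=(\alpha\beta\tau^{-\alpha})^{q-k}$, this says that $\beta\le C_\delta\tau^\alpha$.

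If $\beta$ exceeded this bound, we would therefore have $u\ge u_\eps\ge\phi$ on $G$ for every $a$. Then $u\ge\beta/2$ on $\Omega\cap B_\tau(\xi)$, which contradicts the boundary condition in either sense. This proves \eqref{eq:KO}.

Part (1) follows from \eqref{eq:KO} and Lemma~\ref{lem:lower}.

For (2), Lemma~\ref{lem:harnack} and \eqref{eq:KO} give $u(x)\le Cd(x)^\alpha$ when $d(x)$ is small. For the remaining $x$, apply Lemma~\ref{lem:harnack} a bounded number of times along the segment from $x$ to a nearest boundary point. We may assume $u>0$, since $u$ is superharmonic. Let $M=\sup_{\mathcal E_{\delta_0}(x)}u$ and $v=2M\varphi_{x,\delta_0}$. Then $\mathcal E_{\delta_0/2}(x)\subset\{v>u\}\subset\mathcal E_{\delta_0}(x)$. By \eqref{eq:mass} and \eqref{eq:quadratic},
\[
 F_k[-u](\mathcal E_{\delta_0/2}(x))\le CM^kd(x)^{\frac{N+1}2-k-1}\le Cd(x)^{\frac{N+1}2-s}.
\]
Covering $Q(x)$ completes the proof.
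\end{proof}

\section{Global Gradient Estimates}\label{sec:gradient}

For $0<f\in C^\infty(\overline\Omega)$, let $v=\PP f\in C^\infty(\overline\Omega)$ be the solution of
\[
 \sigma_k(-D^2v)=f,\quad -D^2v\in\Gamma_k\quad\text{in }\Omega,\qquad v=0\quad\text{on }\partial\Omega,
\]
given by \cite{CNS}. By comparison, $\PP$ is monotone, $\PP(\lambda f)=\lambda^{1/k}\PP f$, and $\PP(f+g)\le\PP f+\PP g$. For smooth $f\ge0$ we define $\PP f$ as the uniform limit of $\PP(f+\eps)$; these properties persist.

Let $\psi=\PP1$. Then $\psi/d$ is Lipschitz and bounded below by a positive constant, $\psi+|D\psi|^2\ge c$, and $-D^2\psi-c_0I\in\Gamma_k$ on $\overline\Omega$ for some $c_0>0$.

\begin{proposition}\label{prop:global}
Let $2\le k\le N$ and $0<f\in C^\infty(\overline\Omega)$. Then $v=\PP f$ satisfies
\begin{equation}\label{eq:global}
 \|Dv\|_{L^{q_*}(\Omega)}+\|v/d\|_{L^{q_*}(\Omega)}\le C\Bigl(\int_\Omega f\Bigr)^{1/k}.
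\end{equation}
\end{proposition}

Lemma~\ref{lem:lower} shows that $q_*$ cannot be increased. For the proof, put $\bar v(x)=\fint_{B_{d(x)/8}(x)}v$, so that $\bar v\le v$. The interior estimate \cite[Theorem~1.2]{LMZ} reads
\begin{equation}\label{eq:lmz}
 |Dv|\le C\bigl(\bar v/d+\Wl[f]\bigr).
\end{equation}
For $k=N$ it follows directly from the concavity of $v\ge0$. Since $v$ is nonnegative and superharmonic, the mean value inequality, a Harnack chain and Hopf's barrier give $c_1\in(0,1]$ with
\begin{equation}\label{eq:hopf}
 \frac{v(z)}{d(z)}\ge c_1\frac{\bar v(x)}{d(x)}\quad\text{for }z\in\Omega\cap B_{10d(x)}(x).
\end{equation}
In particular $|Dv|\ge c_1\bar v(x)/d(x)$ on $\partial\Omega\cap B_{10d(x)}(x)$. Finally, Reilly's identity \cite{Re} states that $k\int_\Omega f=\int_{\partial\Omega}|Dv|^k\sigma_{k-1}(\mathrm{II})\,dS$, where $\mathrm{II}$ is the second fundamental form. Writing $A_p=\{\xi\in\partial\Omega:|Dv(\xi)|>p\}$ and $|A_p|$ for its surface measure, we obtain
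\begin{equation}\label{eq:reilly}
 \sup_{p>0}p^k|A_p|+\int_0^\infty p^{k-1}|A_p|\,dp\le C\int_\Omega f .
\end{equation}

The next lemma is the key step. Superharmonicity alone would give only the trivial bound $C\rho^N$ in it.

\begin{lemma}\label{lem:spread}
Let $C_1=4/c_1^2$ and $E_p=\{x\in\Omega:\bar v(x)>C_1p\,d(x)\}$ for $p>0$. There is $\rho_0>0$, depending only on $\Omega$, such that
\[
 |E_p\cap B_\rho(\xi)|\le C\rho^{N+1}\quad\text{for all }\xi\in\partial\Omega\setminus A_p\text{ and }\rho\le\rho_0 .
\]
\end{lemma}

\begin{proof}
Take $\xi=0$ with inner normal $e_N$. Write $z=(z',z_N)$, and use primes for balls in $\R^n$. The signed distance differs from $z_N$ by at most $K_0\rho^2$ in $B_{20\rho}$. Put $y=z_N-2K_0\rho^2$. Then $B_{20\rho}\cap\{y\ge0\}\subset\Omega$, and $d>y$ there.

The part of $\Omega\cap B_\rho$ where $d<8K_0\rho^2$ has measure at most $C\rho^{N+1}$. For $8K_0\rho^2\le\tau\le\rho$, let $S\subset B'_\rho$ be the projection of $E_p\cap B_\rho\cap\{\tau\le d<2\tau\}$. We shall prove that
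\begin{equation}\label{eq:slice}
 |S|\le C\rho^n(\rho^2/\tau)^{N/(N-1)}.
\end{equation}
The set being projected then has measure at most $C\tau|S|\le C\rho^{N+1}(\rho^2/\tau)^{1/(N-1)}$, and the lemma follows by summing over dyadic $\tau$.

Assume $|S|>0$. Let $S'$ be the closed $\tau$-neighborhood of $S$, and set
\[
 P=4p/c_1,\qquad w=v-Py .
\]
We have $w>0$ on $B_{20\rho}\cap\{y=0\}$. By \eqref{eq:hopf}, also $w>0$ on $\{z'\in S',\ 0\le y\le\tau\}$.

Let $G$ be the Green operator of the Laplacian in $B'_{4\rho}$. H\"older's inequality and the standard bounds for the Green function give
\[
 \sup G\mathbf1_S\le C\rho^2(|S|/\rho^n)^{1/N},\qquad G\mathbf1_S\ge c\rho^{2-n}|S|\quad\text{on }B'_\rho .
\]
Hence $H=\tau\,G\mathbf1_S/\sup G\mathbf1_S$ satisfies $0\le H\le\tau$ and
\begin{equation}\label{eq:lambda}
 H\ge\lambda:=c\tau(|S|/\rho^n)^{1-1/N}\quad\text{on }B'_\rho .
\end{equation}
In $B'_{4\rho}\setminus S'$, interior and boundary estimates for harmonic functions give $|DH|\le C$ and $|D^2H|\le C/\tau$. Put $h=\eps(H+H^2/\tau)$ and $g_{ij}=\delta_{ij}+h_ih_j$. For a fixed small $\eps\le1/2$ we have $h\le\tau$ and
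\begin{equation}\label{eq:minimal}
 g^{ij}h_{ij}\ge\Delta h-|Dh|^2|D^2h|\ge(2\eps-C\eps^3)\frac{|DH|^2}\tau\ge0\quad\text{in }B'_{4\rho}\setminus S'.
\end{equation}

We claim that $w\ge0$ on $\{z'\in\overline B{}'_{4\rho},\ 0\le y\le h(z')\}$. Otherwise the maximum $a$ of $h(z')-y$ over the points of this set with $w\le0$ is positive. Let it be attained at $z_0$. Then $y(z_0)>0$ and $z_0'\in B'_{4\rho}\setminus S'$. Moreover $w>0$ where $0\le y<h-a$, and $w(z_0)=0$. Since $w$ is superharmonic, Hopf's lemma gives $\partial_Nw(z_0)<0$.

The restriction of $w$ to the graph $\{y=h-a\}$ has a local minimum at $z_0$. Let $\Pi$ be the tangent hyperplane there. Taking the trace of the Hessian of this restriction with respect to $g$, we get
\[
 0\le\tr\bigl(D^2v(z_0)|_\Pi\bigr)+\partial_Nw(z_0)\,g^{ij}h_{ij}.
\]
The first term is negative because $-D^2v\in\Gamma_2$. The second is nonpositive by \eqref{eq:minimal}. This contradiction proves the claim.

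By \eqref{eq:lambda}, it follows that $v\ge Py$ on $\{z'\in B'_\rho,\ 0\le y\le\eps\lambda\}$. If $\eps\lambda\ge8K_0\rho^2$, the point $x_1=8K_0\rho^2e_N$ therefore satisfies $\bar v(x_1)\ge Pd(x_1)/2$. Then \eqref{eq:hopf} gives $|Dv(0)|\ge c_1P/2=2p$, contrary to $0\notin A_p$. Hence $\eps\lambda<8K_0\rho^2$, which is \eqref{eq:slice}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:global}]
We first show that
\begin{equation}\label{eq:iso}
 |E_p|\le C|A_p|^{(N+1)/n}.
\end{equation}
This is trivial unless $|A_p|$ is small. In that case
\[
 r(\xi):=\dist(\xi,\partial\Omega\setminus A_p)\le C|A_p|^{1/n}\le\rho_0/10\quad\text{for }\xi\in A_p .
\]
By Vitali's lemma there are disjoint balls $B_{r_i}(\xi_i)$, with $\xi_i\in A_p$ and $r_i=r(\xi_i)$, such that the balls $B_{5r_i}(\xi_i)$ cover $A_p$. Then $\sum r_i^n\le C|A_p|$. Choose $\tilde\xi_i\in\partial\Omega\setminus A_p$ with $|\tilde\xi_i-\xi_i|=r_i$.

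Let $x\in E_p$, with nearest boundary point $\xi$. By \eqref{eq:hopf}, $\xi\in A_p$ and $r(\xi)\ge2d(x)$. If $\xi\in B_{5r_i}(\xi_i)$, then $r(\xi)\le6r_i$, and so $x\in B_{10r_i}(\tilde\xi_i)$. Lemma~\ref{lem:spread} gives $|E_p|\le C\sum r_i^{N+1}$, which implies \eqref{eq:iso}.

Since $(N+1)/n=q_*/k$, we deduce from \eqref{eq:iso} and \eqref{eq:reilly} that
\[
 \int_\Omega(\bar v/d)^{q_*}\le C\int_0^\infty\bigl(p^k|A_p|\bigr)^{q_*/k}\frac{dp}p\le C\Bigl(\int_\Omega f\Bigr)^{q_*/k}.
\]
Extend $f$ by zero and let $f_r(x)=\fint_{B_r(x)}f$. With $R=\operatorname{diam}\Omega$ we have
\begin{equation}\label{eq:wolffavg}
 \Wl[f]\le C\int_0^Rf_r^{1/k}\,dr .
\end{equation}
Young's inequality gives $\|f_r\|_{L^{q_*/k}}\le Cr^{-2N/(N+1)}\|f\|_{L^1}$. As $2N/(N+1)<k$, Minkowski's inequality yields $\|\Wl[f]\|_{L^{q_*}}\le C\|f\|_{L^1}^{1/k}$. Now \eqref{eq:lmz} gives the bound for $Dv$, and Hardy's inequality gives the bound for $v/d$.
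\end{proof}

For $q>q_*$ put
\[
 m=\frac{(N+1)(q-k)}2>q,\qquad \theta=\frac mq,\qquad\text{so that}\quad\frac1\theta-\frac km=\frac2{N+1}.
\]
We give the weak Lebesgue spaces the norms $\|g\|_{p,\infty}=\sup_E|E|^{1/p-1}\int_E|g|$. For $0\le f\in C^\infty(\overline\Omega)$ define
\[
 [f]=\|\PP f/d\|_{m,\infty}+\|\Wl[f]\|_{m,\infty}.
\]
Then $[f+g]\le[f]+[g]$ and $[\lambda f]=\lambda^{1/k}[f]$. By \eqref{eq:lmz}, $\|D\PP f\|_{m,\infty}\le C[f]$ when $f>0$.

\begin{corollary}\label{cor:lorentz}
If $q>q_*$, then $[f]\le C\|f\|_{\theta,\infty}^{1/k}$.
\end{corollary}

\begin{proof}
We may assume $f>0$. Young's inequality in weak spaces gives $\|f_r\|_{m/k,\infty}\le Cr^{-2N/(N+1)}\|f\|_{\theta,\infty}$. So \eqref{eq:wolffavg} controls the second term of $[f]$.

Let $v=\PP f$ and $U_p=\{x\in\Omega:v\ge p\psi\}$. If $g>0$ is smooth and $g\ge f$ on $U_p$, comparison in $\{v>p\psi\}$ gives $v\le p\psi+\PP g$. We can choose $g$ with $\int_\Omega g$ arbitrarily close to $\int_{U_p}f$. Then \eqref{eq:global} yields
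\[
 |U_{2p}|\le Cp^{-q_*}\Bigl(\int_{U_p}f\Bigr)^{q_*/k}\le Cp^{-q_*}\|f\|_{\theta,\infty}^{q_*/k}|U_p|^\beta,\qquad \beta=\Bigl(1-\frac1\theta\Bigr)\frac{q_*}k=1-\frac{q_*}m .
\]
The quantity $M=\sup_pp^m|U_p|$ is finite, because $v/\psi$ is bounded. It satisfies $M\le C\|f\|_{\theta,\infty}^{q_*/k}M^\beta$, so $M\le C\|f\|_{\theta,\infty}^{m/k}$.
\end{proof}

\section{The Dirichlet Problem}\label{sec:dirichlet}

For a Radon measure $\nu$ on $\Omega$ let $S_j\nu=J_{1/(100j)}*(\mathbf1_{\{d>1/j\}}\nu)\in C_c^\infty(\Omega)$. Suppose that $0<\mu_j\in C^\infty(\overline\Omega)$ and $\mu_j\,dx\rightharpoonup\mu$ locally in $\Omega$. For $g\in C(\overline\Omega;\R^N)$ define
\[
 T_jg=D\PP\bigl(\mu_j+S_j|g|^q\bigr).
\]

\begin{lemma}\label{lem:scheme}
Let $\mathcal K\subset C(\overline\Omega;\R^N)$ be nonempty, closed, convex and bounded in $L^q_{\rm loc}(\Omega)$, and suppose that $T_j\mathcal K\subset\mathcal K$ for all $j$. Then there are $u_j=\PP(\mu_j+S_j|Du_j|^q)$ with $Du_j\in\mathcal K$. If the $u_j$ are bounded in $L^1(\Omega)$ and the $|Du_j|^q$ are locally uniformly integrable, a subsequence converges in $W^{1,q}_{\rm loc}(\Omega)$ to a nonnegative solution of \eqref{eq:problem} with $t=1$.
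\end{lemma}

\begin{proof}
Fix $j$. For $g\in\mathcal K$, the functions $\mu_j+S_j|g|^q$ are bounded in every $C^l(\overline\Omega)$ and bounded below by $\min\mu_j$. By the a priori estimates and uniqueness in \cite{CNS}, $T_j$ is continuous and $T_j\mathcal K$ is relatively compact. Schauder's theorem gives $u_j$.

Superharmonic functions bounded in $L^1$ are relatively compact in $W^{1,1}_{\rm loc}$. By uniform integrability, a subsequence converges in $W^{1,q}_{\rm loc}$. Weak continuity of Hessian measures gives the equation.
\end{proof}

\begin{lemma}\label{lem:small}
Let $q>q_*$. There is $\eps_1>0$ such that, if $[\mu_j]\le\eps_1$ for all $j$, then \eqref{eq:problem}--\eqref{eq:bc} has a solution in $W_0^{1,q}(\Omega)$ for $t=1$.
\end{lemma}

\begin{proof}
Let $\mathcal K=\{g:\|g\|_{m,\infty}\le\eps\}$. For $g\in\mathcal K$ we have $\|S_j|g|^q\|_{\theta,\infty}\le C\eps^q$. Corollary~\ref{cor:lorentz} gives $\|T_jg\|_{m,\infty}\le C(\eps_1+\eps^{q/k})$. This is at most $\eps$ if first $\eps$ and then $\eps_1$ are small. Since $m>q$, Lemma~\ref{lem:scheme} applies, and the $u_j$ are bounded in $W_0^{1,q}(\Omega)$.
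\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
(1) Let $M=\mu(\Omega)>0$ and $\mu_j=S_j\mu+M/(j|\Omega|)$. Take $\mathcal K=\{g:\|g\|_{L^{q_*}}\le C_2(3M)^{1/k}\}$, where $C_2$ is the constant in \eqref{eq:global}. If $M$ is small, every $g\in\mathcal K$ satisfies $\int|g|^q\le CM^{q/k}\le M$. Hence $T_j\mathcal K\subset\mathcal K$.

The $u_j$ are bounded in $W_0^{1,q_*}(\Omega)$. By \cite[Theorem~4.1]{TW2} they are also bounded in $W^{1,p}_{\rm loc}$ for every $p<Nk/(N-k)$. Since $q\le q_*<Nk/(N-k)$, Lemma~\ref{lem:scheme} gives the solution.

(2) For large $j$ choose $x_j$ with $d(x_j)=\tau_j=8^{-j}$. Choose $\chi_j\in C_c^\infty(Q(x_j))$ with $0\le\chi_j\le1$ and $\chi_j=1$ on $Q_{1/4}(x_j)$. Then $f=\sum j^{-2}\tau_j^{-(N+1)/2}\chi_j$ is smooth in $\Omega$ and integrable. By Lemma~\ref{lem:lower}, any nonnegative solution satisfies
\[
 \int_\Omega(u/d)^q\ge c\,(tj^{-2})^{q/k}\,\tau_j^{\frac{N+1}2-\frac{nq}{2k}}\longrightarrow\infty .
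\]
By Hardy's inequality, $u\notin W_0^{1,q}(\Omega)$. If $q>k+1$, Proposition~\ref{prop:necessary}(1) excludes all solutions, because $j^{-2}\tau_j^{s-(N+1)/2}\to\infty$.

(3) Apply Corollary~\ref{cor:lorentz} and Lemma~\ref{lem:small} to $\mu_j=t(S_jf+1/j)$ with $t$ small. For the last assertion take $f=\sum j\tau_j^{-s}\chi_j$ and use Proposition~\ref{prop:necessary}(1).
\end{proof}

For Theorem~\ref{thm:criterion} we need an upper bound for $\PP f$ in terms of the masses of boxes.

\begin{lemma}\label{lem:upper}
Let $2k>N+1$ and $q>k+1$. If $0<f\in C^\infty(\overline\Omega)$ and $f\,dx$ satisfies \eqref{eq:box}, then $\PP f\le CD^{1/k}d^{1-\kappa}$.
\end{lemma}

\begin{proof}
Let $v=\PP f$ and $\alpha=1-\kappa$. The function $v/\psi^\alpha$ tends to zero at $\partial\Omega$, so it attains its maximum $M$ at some $x_0\in\Omega$. Put $\tau=\psi(x_0)$ and $\ell(\lambda)=\tau^\alpha+\alpha\tau^{\alpha-1}(\lambda-\tau)$. Define
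\[
 \phi=M\Bigl[\frac{\psi^\alpha+\ell(\psi)}2-\eps\tau^\alpha+\frac{\alpha c_0}8\tau^{\alpha-1}|x-x_0|^2\Bigr],\qquad U=\{v>\phi\}.
\]
Since $v\le M\psi^\alpha$, on $U$ we have
\[
 \frac{\ell(\psi)-\psi^\alpha}2+\frac{\alpha c_0}8\tau^{\alpha-1}|x-x_0|^2<\eps\tau^\alpha .
\]
Both terms on the left are nonnegative. For a fixed small $\eps$, it follows that $\tau/2<\psi<2\tau$ and $|x-x_0|<\sqrt\tau$ on $U$. Hence $U\Subset\Omega$ and $\int_Uf\le CD\tau^{(N+1)/2-s}$.

On $Q_\delta(x_0)$ we have $\phi\le(1-\eps+C\delta)M\tau^\alpha$, while Lemma~\ref{lem:harnack} gives $v\ge(1-C\delta^\gamma)M\tau^\alpha$. So $U$ contains $Q_\delta(x_0)$ for a fixed small $\delta$, and $|U|\ge c\tau^{(N+1)/2}$.

Since $-D^2\psi-c_0I\in\Gamma_k$,
\[
 -D^2\phi\in M\Bigl(\frac{\alpha c_0}4\tau^{\alpha-1}I+\frac{\alpha\kappa}2\psi^{\alpha-2}D\psi\otimes D\psi\Bigr)+\Gamma_k\quad\text{in }\Omega .
\]
By \eqref{eq:rankone}, on $U$ we get $\sigma_k(-D^2\phi)\ge cM^k\tau^{-k\kappa}(1+|D\psi|^2/\tau)\ge cM^k\tau^{-s}$. Now \eqref{eq:mass} gives $cM^k\tau^{-s}|U|\le\int_Uf$. Therefore $M^k\le CD$.
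\end{proof}

\begin{remark}
Let $2k>N+1$, and apply Lemma~\ref{lem:upper} with $q_*$ in place of $q$ to the functions $u_j$ in the proof of Theorem~\ref{thm:critical}\textup{(1)}. This gives $u\le C\mu(\Omega)^{1/k}d^{1-n/(2k)}$, so that solution also vanishes pointwise on $\partial\Omega$.
\end{remark}

The interior part of the argument uses the following results, which are \cite[Lemmas~2.1, 2.2 and~3.1]{MW}.

\begin{lemma}\label{lem:MW}
Let $2\le k<N$ and $q>k$. The constants below depend only on $N,k,q$.
\begin{enumerate}
\item If $U$ is open, $-u\in\Phi_k(U)\cap W^{1,q}_{\rm loc}(U)$ and $F_k[-u]\ge|Du|^q\,dx$, then $F_k[-u](K)\le C\capa(K,U)$ for compact $K\subset U$.
\item For compact $K\subset\overline B_{3/4}$ we have $\capa(K,B_1)\le C\Capacity_{G_k,s}(K)$. If $ks<N$, then $\capa(K,\R^N)\le C\Capacity_{I_k,s}(K)$ for all compact $K$.
\item If $\supp\nu\subset\overline B_1$ and $\nu(K)\le D\Capacity_{G_k,s}(K)$ for all compact $K$, then, with $D_1=D^{(q-k)/k}$,
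\[
 \int_{\R^N}(\W^8[\nu])^q\le CD_1\nu(\R^N),\qquad \W^8\bigl[(\W^8[\nu])^q\bigr]\le CD_1^{1/k}\,\W^8[\nu]\ \text{ a.e. in }B_2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Necessity and the final assertion follow from Proposition~\ref{prop:necessary}(2) and Lemma~\ref{lem:MW}(1). For sufficiency, replacing $\mu$ by $t\mu$, we may assume that $t=1$ and that $D>0$ is small. Put
\[
 D_1=D^{(q-k)/k},\qquad h=\Wl[\mu]+D^{1/k}d^{-\kappa},\qquad \mu_j=S_j\mu+D/j .
\]
If $k=N$, all Wolff potentials below are omitted.

\emph{Step 1: local potentials.}
Cover $\Omega$ by balls $B_i=B_{d_i/10}(x_i)$, $d_i=d(x_i)$, such that the balls $B_i^*=B_{3d_i/4}(x_i)$ have bounded overlap. Let $\Psi_i=\W^{8d_i}[\mathbf1_{B_i^*}\mu]$. By \eqref{eq:relcap} and Lemma~\ref{lem:MW}(2), the measure $K\mapsto d_i^{ks-N}\mu((x_i+d_iK)\cap B_i^*)$ satisfies the hypothesis of Lemma~\ref{lem:MW}(3) with constant $CD$. Also $\Wl[\mu]\le\Psi_i$ on $B_{d_i/2}(x_i)$, and $B_{d(z)/4}(z)\subset B_{d_i/2}(x_i)$ for $z\in B_i$. Scaling back gives
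\begin{equation}\label{eq:local}
 \int_{B_i}\Psi_i^q\le CD_1\mu(B_i^*),\qquad
 \W^{d/4}\bigl[(\Wl[\mu])^q\bigr]\le CD_1^{1/k}\Psi_i\quad\text{a.e. in }B_i .
\end{equation}
In particular $h\in L^q_{\rm loc}(\Omega)$. By \eqref{eq:box} and $2k>N+1$, on $B_i$ we have
\begin{equation}\label{eq:Psi}
 \W^{d/4}[\mu]\le\Psi_i\le\Wl[\mu]+C\Bigl(\frac{\mu(B_i^*)}{d_i^{N-k}}\Bigr)^{1/k}
 \le\Wl[\mu]+CD^{1/k}d_i^{-\kappa+\frac{2k-N-1}{2k}}\le Ch .
\end{equation}
Finally, $(J_\eps*\nu)(B_r(z))\le C\min\{1,(r/\eps)^N\}\nu(B_{r+\eps}(z))$. Integrating in $r$ gives
\begin{equation}\label{eq:Sj}
 \Wl[S_j\nu]\le C\,\W^{d/4}[\nu].
\end{equation}

\emph{Step 2: the invariant set.}
Let $\mathcal K=\{g:|g|\le Ah\text{ a.e.}\}$, and suppose that $(2A)^qD_1\le1$. The constants in this step do not depend on $A$. For $g\in\mathcal K$,
\begin{equation}\label{eq:split}
 |g|^q\le(2A)^q(\Wl[\mu])^q+b,\qquad b=\min\{|g|^q,Dd^{-s}\}.
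\end{equation}
Let $f=\mu_j+S_j|g|^q$. By \eqref{eq:box}, \eqref{eq:split} and the first inequality in \eqref{eq:local}, the measure $f\,dx$ satisfies \eqref{eq:box} with constant $CD$. Lemma~\ref{lem:upper} gives
\begin{equation}\label{eq:Pf}
 \PP f\le CD^{1/k}d^{1-\kappa}.
\end{equation}
Let $\mathcal M$ be the Hardy--Littlewood maximal operator. By \eqref{eq:local}--\eqref{eq:split}, almost everywhere in $B_i$,
\begin{equation}\label{eq:Wf}
 \Wl[f]\le C\Psi_i+Cd_i\bigl(\mathcal M(b\mathbf1_{B_i^*})\bigr)^{1/k}+Cd_i(D/j)^{1/k}.
\end{equation}
The right side is at most $Ch$, by \eqref{eq:Psi} and $b\le Dd^{-s}$. With \eqref{eq:lmz} and \eqref{eq:Pf} we obtain $|T_jg|\le C_3h$.

Choose $A=C_3$, and then $D$ small. Lemma~\ref{lem:scheme} gives a solution with the stated pointwise bounds. In particular, it tends to zero at $\partial\Omega$.

\emph{Step 3: finite measures.}
Take $g=Du_j$ above, so that $v=u_j=\PP f$. Put $I_j=\int_\Omega|Du_j|^q<\infty$. Then $\int_\Omega f\le\mu(\Omega)+I_j+o(1)$ as $j\to\infty$.

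If $\bar v(x)>p\,d(x)$, then $d(x)\le CD_1p^{k-q}$ by \eqref{eq:Pf}. By \eqref{eq:hopf}, a nearest boundary point of $x$ lies in $A_{c_1p}$. Hence $|\{\bar v>pd\}|\le CD_1p^{k-q}|A_{c_1p}|$, and \eqref{eq:reilly} gives
\[
 \int_\Omega(\bar v/d)^q\le CD_1\int_\Omega f .
\]
Next, $d^qb^{q/k}\le CD_1b\le CD_1|g|^q$. So \eqref{eq:Wf}, \eqref{eq:local} and the maximal theorem give
\[
 \int_\Omega(\Wl[f])^q\le CD_1\bigl(\mu(\Omega)+I_j\bigr)+o(1).
\]
By \eqref{eq:lmz}, $I_j\le CD_1(\mu(\Omega)+I_j)+o(1)$. For small $D$ this yields $I_j\le\mu(\Omega)+o(1)$. Thus $u\in W_0^{1,q}(\Omega)$, with the asserted bound.
\end{proof}

\section{The Failure of Capacity Criteria}\label{sec:none}

In this section $2\le k\le(N+1)/2$ and $q>q_*$. We put $l=k-1$, so that $2l\le n$. The inequality $\mu\le D\,\mathcal C$ is preserved by averaging, and we show that solvability is not. The reason is that mass concentrated on many thin columns in a box has a much smaller potential than the same mass spread over the box.

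\begin{lemma}\label{lem:columns}
There is $c_2>0$ such that for every $\Lambda\ge1$ there are nonnegative $H,\Theta\in C_c^\infty(B_1')$, $B_1'\subset\R^n$, with
\begin{gather*}
 I-D^2H\in\Gamma_l,\qquad \int H\le\Lambda^{-m},\qquad \int\Theta=c_2,\\
 \Theta\le\sigma_l(I-D^2H),\qquad \supp\Theta\subset\{\Lambda<H<2\Lambda\}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $G(X)=|X|^{2-n/l}$ if $2l<n$, and $G(X)=-\log|X|$ if $2l=n$. Then $-D^2G\in\overline\Gamma_l$ away from the origin, and $G\to\infty$ at the origin. Fix a radial cutoff $\zeta\in C_c^\infty(B_1')$ with $0\le\zeta\le1$ and $\zeta=1$ on $B'_{1/2}$. Let $G_0=c\zeta G$, with $c$ so small that $\|D^2G_0\|\le1/2$ outside $B'_{1/2}$.

For large $L$ put $G_L=\vartheta(G_0)$. Here $\vartheta$ is smooth, concave and nondecreasing, $\vartheta(y)=y$ for $y\le5L/4$, and $\vartheta$ is constant for $y\ge7L/4$. Then $G_L\in C_c^\infty(B_1')$ and $0\le G_L<2L$. Moreover $-D^2G_L\in\overline\Gamma_l$ in $B'_{1/2}$, and $I-D^2G_L\in\Gamma_l$ everywhere. The set $\{G_L>L\}$ is a ball $B'_r$ with $r<1/2$, and the divergence theorem gives
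\[
 \int_{B'_r}\sigma_l(-D^2G_L)=c(n,l)\,r^{n-l}|G_0'(r)|^l=c_3>0,
\]
independently of $L$.

For small $\lambda$ choose at least $c\lambda^{-n}$ disjoint balls $B'_\lambda(X_i)\subset B_1'$, and set
\[
 H(X)=\sum_i\lambda^2G_L\bigl((X-X_i)/\lambda\bigr),\qquad L=\Lambda/\lambda^2 .
\]
Then $H<2\Lambda$, $\int H\le C\lambda^2$, and $\int_{\{H>\Lambda\}}\sigma_l(I-D^2H)\ge cc_3=:2c_2$. Take $\lambda$ small, and let $\Theta$ be the product of $\sigma_l(I-D^2H)$ and a suitable cutoff.
\end{proof}

Assume that $0\in\partial\Omega$ with inner normal $e_N$. Fix a small neighborhood $\mathcal U$ of $0$ in which $(x',\psi)$ are coordinates on $\overline\Omega$. Fix $\eta\in C_c^\infty(1,2)$ with $0\le\eta\le1$ and $\eta=1$ on $[5/4,7/4]$. For $Y\in B_4'$ and small $\rho$, define
\[
 f_Y(x)=\Lambda\rho^{-2}\,\Theta(x'/\rho-Y)\,\eta(\psi(x)/\rho^2)\quad\text{in }\Omega\cap\mathcal U,
\]
and $f_Y=0$ elsewhere. Then $f_Y\in C_c^\infty(\Omega)$ and $\int f_Y\le C\Lambda\rho^n$. The constants $c,C$ below do not depend on $\Lambda$, $\rho$ or $Y$.

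\begin{lemma}\label{lem:barrier}
If $\rho$ is sufficiently small in terms of $\Lambda$, then $[f_Y]\le C\Lambda^{q_*/(km)}\rho^{2\kappa}$ for all $Y\in B_4'$.
\end{lemma}

\begin{proof}
The terms $o(1)$ refer to $\rho\to0$ with $\Lambda$ fixed, and are uniform in $x$ and $Y$. The functions $H$ and $D^2H$ are evaluated at $x'/\rho-Y$.

Choose $K_1\ge1$ with $K_1(-D^2\psi(0))|_{e_N^\perp}-2I\in\Gamma_l$, and let $\chi(y)=K_1(y+1-e^{-y})$. Thus $\chi(0)=0$, $K_1\le\chi'\le2K_1$ and $\chi''<0$. In the layer $\mathcal L=\{0<\psi\le8\Lambda\rho^2\}$, let $b=\rho^2H$ on $\mathcal L\cap\mathcal U$ and $b=0$ elsewhere. For small $\rho$, the function $b$ is smooth in $\mathcal L$ and supported in $B_{6\rho}(0)$. Set
\[
 w=\rho^2\chi(\psi/\rho^2)+b,\qquad a=\Lambda\psi,\qquad V=\frac{aw}{a+w}\quad\text{in }\mathcal L .
\]

\emph{Step 1: $-D^2w\in\Gamma_k$.}
We have
\[
 -D^2w=B+\rho^{-2}|\chi''|\,D\psi\otimes D\psi,\qquad B=\chi'\,(-D^2\psi)-D^2b .
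\]
Off the support of $b$ the claim is clear. On the support, $B$ is bounded independently of $\rho$. By the choice of $K_1$, for every unit vector $e=e_N+o(1)$,
\begin{equation}\label{eq:restrict}
 B|_{e^\perp}\in(I-D^2H)+\Gamma_l,
\end{equation}
where $e^\perp$ is identified with $\R^n$ by a rotation close to the identity. Take $e=D\psi/|D\psi|$. The numbers $\sigma_{j-1}(B|_{e^\perp})$, $1\le j\le k$, and $|\chi''|$ are bounded below by positive constants independent of $\rho$. So \eqref{eq:rankone} gives $-D^2w\in\Gamma_k$ for small $\rho$.

\emph{Step 2: $V$ is a barrier.}
With $Z=wDa-aDw$, direct calculation gives
\[
 -D^2V=\frac{w^2}{(a+w)^2}(-D^2a)+\frac{a^2}{(a+w)^2}(-D^2w)+\frac{2\,Z\otimes Z}{(a+w)^3}\in\Gamma_k .
\]
On $\supp f_Y$, both $a$ and $w$ lie between $\Lambda\rho^2$ and $C\Lambda\rho^2$. Moreover
\[
 Z=\Lambda\bigl[(w-\psi\chi')D\psi-\psi Db\bigr],\qquad w-\psi\chi'\ge b\ge\Lambda\rho^2,\qquad \psi Db=o(1)\rho^2 .
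\]
Hence $|Z|\ge c\Lambda^2\rho^2$ and $e:=Z/|Z|=e_N+o(1)$. By \eqref{eq:rankone}, \eqref{eq:restrict} and $-D^2w\ge B$,
\[
 \sigma_k(-D^2V)\ge c\Lambda\rho^{-2}\,\sigma_l\bigl((-D^2w)|_{e^\perp}\bigr)\ge c\Lambda\rho^{-2}\sigma_l(I-D^2H)\ge c_4f_Y .
\]

We have $V\le2\Lambda\rho^2$ on $\supp f_Y$, and $V\ge4\Lambda\rho^2$ where $\psi=8\Lambda\rho^2$. Let $\widetilde V=\min\{V,3\Lambda\rho^2\}$ in $\mathcal L$, and $\widetilde V=3\Lambda\rho^2$ in $\Omega\setminus\mathcal L$. At each point of $\Omega$, the function $\widetilde V$ is touched from above by $V$ or by a constant, and $f_Y=0$ in the second case. Therefore $\PP(c_4f_Y+\eps)-\widetilde V-(2\eps)^{1/k}\psi$ has no interior maximum. It vanishes on $\partial\Omega$, so letting $\eps\to0$ gives $\PP(c_4f_Y)\le\widetilde V$. Consequently
\[
 \PP f_Y/\psi\le C+C\min\{\Lambda,b/\psi\}\mathbf1_{\mathcal L}.
\]

\emph{Step 3: the norm.}
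Where $\PP f_Y/\psi\le2C$ we use \eqref{eq:global} and $m>q_*$. Elsewhere we use the last inequality and integrate first in $\psi$. This gives
\[
 \int_\Omega(\PP f_Y/\psi)^m\le C\Bigl(\int f_Y\Bigr)^{q_*/k}+C\Lambda^{m-1}\rho^{N+1}\int H\le C\Lambda^{q_*/k}\rho^{N+1}.
\]
Finally, $\Wl[f_Y]\le C\rho^2(\sup f_Y)^{1/k}=o(1)$, and this potential is supported in a set of measure at most $C\rho^{N+1}$. Since $(N+1)/m=2\kappa$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:none}]
Let $\mathcal G$ be the set of nonnegative $g\in C_c^\infty(\Omega)$ with $[g]\le1$ and $\int g\le1$. We claim that $D_{\mathcal C}(g\,dx)<D_0$ on $\mathcal G$ for some $D_0<\infty$. Otherwise choose $g_i\in\mathcal G$ with $D_{\mathcal C}(g_i\,dx)\ge i2^{ki}$. The finite measure $\mu=\sum2^{-ki}g_i\,dx$ has $D_{\mathcal C}(\mu)=\infty$. But the functions $\mu_j=t\bigl(\sum_{i\le j}2^{-ki}g_i+1/j\bigr)$ satisfy $[\mu_j]\le Ct^{1/k}$. By Lemma~\ref{lem:small} there is a solution in $W_0^{1,q}(\Omega)$ for small $t$, contrary to the hypothesis on $\mathcal C$.

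Given $\Lambda$, put
\[
 A=\Lambda^{1-q_*/m},\qquad g_Y=c\,\Lambda^{-q_*/m}\rho^{2-2s}f_Y,\qquad \bar g=\fint_{B_4'}g_Y\,dY .
\]
Since $m>q_*$, we have $A\to\infty$ as $\Lambda\to\infty$. For a fixed small $c$, Lemma~\ref{lem:barrier} gives $[g_Y]\le1$. Also
\begin{equation}\label{eq:gmass}
 \int_\Omega g_Y\le CA\rho^{N+1-2s}.
\end{equation}
As $2s<N+1$, we conclude that $g_Y\in\mathcal G$ for all $Y$ once $\rho$ is small. Averaging gives $D_{\mathcal C}(\bar g\,dx)\le D_0$ and $\int\bar g\le1$.

On the other hand, $\fint_{B_4'}\Theta(X-Y)\,dY=c_2/|B_4'|$ for $|X|\le3$. Let $x_\rho\in\mathcal U$ be the point with $x_\rho'=0$ and $\psi(x_\rho)=3\rho^2/2$. For some $\delta$ depending only on $\Omega$ and $k$,
\begin{equation}\label{eq:gbar}
 \bar g\ge cA\,d(x_\rho)^{-s}\quad\text{on }Q_\delta(x_\rho).
\end{equation}

(1) Choose $\Lambda_j$ with $A_j\ge4^j$, and then corresponding small $\rho_j\to0$. The measure $\mu=\sum2^{-j}\bar g_j\,dx$ is finite and $D_{\mathcal C}(\mu)\le D_0$. If a solution existed, \eqref{eq:gbar} and Proposition~\ref{prop:necessary}(1) would give $t2^j\le C$ for all large $j$. This is impossible.

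(2) Suppose that $\eps$ and $M$ exist, and let $u$ be the solution for $\mu=(\eps/D_0)\bar g\,dx$. By Hardy's inequality, Lemma~\ref{lem:lower}, \eqref{eq:gbar} and \eqref{eq:gmass},
\[
 c\,(\eps A/D_0)^{q/k}\rho^{N+1-2s}\le\int_\Omega|Du|^q\le CM(\eps A/D_0)\,\rho^{N+1-2s}.
\]
Since $q>k$, this fails for large $\Lambda$.
\end{proof}

\section{Entire Solutions}\label{sec:entire}

\begin{proof}[Proof of Theorem~\ref{thm:entire}]
Suppose that a solution exists. If $q\le Nk/(N-k)$, then every $u\in W^{1,q}_{\rm loc}(\R^N)$ with $-u\in\Phi_k(\R^N)$ and $F_k[-u]\ge|Du|^q\,dx$ is constant \cite[Corollary~2.1]{MW}. This would force $\mu=0$. Hence $ks<N$, and Lemma~\ref{lem:MW}(1) and (2) give the capacity condition.

Conversely, we may assume that $t=1$ and that $D$ is small. The measures $\mu^R(K)=R^{ks-N}\mu(RK\cap\overline B_R)$ are supported in $\overline B_1$ and satisfy
\[
 \mu^R(K)\le D\Capacity_{I_k,s}(K)\le CD\Capacity_{G_k,s}(K).
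\]
Apply \cite[Theorem~1.2]{MW} with $\Omega=B_2$ and $E=\overline B_1$. It gives, for $D$ small independently of $R$, a solution $u^R$ with datum $\mu^R$ and $|Du^R|\le C\W[\mu^R]$. Then $u_R(x)=R^{2-s}u^R(x/R)$ satisfies
\[
 F_k[-u_R]=|Du_R|^q\,dx+\mathbf1_{\overline B_R}\mu,\qquad |Du_R|\le C\W[\mu]\quad\text{in }B_{2R}.
\]

The capacity condition implies $\mu(B_r(x))\le CDr^{N-ks}$. On $B_r$ we therefore have
\[
 \W[\mu]\le\W^r[\mathbf1_{B_{2r}}\mu]+CD^{1/k}r^{1-s}.
\]
By Lemma~\ref{lem:MW}(3), applied to $\mu^{2r}$, it follows that $\W[\mu]\in L^q_{\rm loc}(\R^N)$.

After subtracting their averages over $B_1$, the superharmonic functions $u_R$ are bounded in $W^{1,q}_{\rm loc}(\R^N)$. So they converge in $W^{1,1}_{\rm loc}(\R^N)$ along a sequence $R\to\infty$, and by dominated convergence also in $W^{1,q}_{\rm loc}(\R^N)$. Weak continuity of Hessian measures shows that the limit is the required solution.
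\end{proof}

\end{document}
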